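\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremm}{Theorem}
\newtheorem{corollaryy}[theoremm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{fact}{Fact}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\title[Fixed points of group actions on the Hilbert cube]{Finite groups acting on the Hilbert cube without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be the Hilbert cube. We prove that a finite group acts on $Q$ without fixed points unless it has an abelian normal subgroup of prime power index with at most one noncyclic Sylow subgroup. In particular the symmetric group $S_4$ has such an action, so Oliver's fixed point theorem for disks does not extend to $Q$. We also prove fixed point theorems in the opposite direction. Together, these results determine which nilpotent groups, and which groups with cyclic Sylow subgroups, must fix a point of $Q$. Finally, we show that every nontrivial compact metrizable group has a based-free action on $Q$, which answers a question of Antonyan.
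\end{abstract}

\maketitle

\section{Introduction}

Let $Q=\prod_{i=1}^\infty[-1,1]$ be the Hilbert cube. By Keller's theorem, every infinite-dimensional compact convex subset of a Fr\'echet space is homeomorphic to $Q$. Higueras-Monta\~no and Jonard-P\'erez \cite{HJ} showed that the same holds for the space $\mathcal K_0^n$ of closed convex subsets of $\mathbb R^n$ that contain the origin, $n\ge2$. They proved that a duality on $\mathcal K_0^n$ has either one fixed point or infinitely many, and that in the first case it is conjugate to the involution $x\mapsto-x$ of $Q$.

Their work was prompted by Anderson's problem on the uniqueness of involutions with one fixed point. Two existence problems come before any such uniqueness question.
\begin{center}
\textit{Which finite groups can act on $Q$ with no fixed point?\\ Which compact groups can act with one fixed point, and freely elsewhere?}
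\end{center}

A finite group has the \textit{fixed point property} if each of its actions on $Q$ has a point fixed by the whole group. Cyclic groups have this property by Schauder's theorem, and $p$-groups have it by Smith theory. Monod, Tamuz and Teryoshin \cite{MTT} have recently studied the property for arbitrary groups and compact convex sets, and reduced it to actions on $Q$. For smooth actions in finite dimensions the answer is classical.

\begin{theoremA}[Oliver \cite{Ol}]
A finite group $G$ has a fixed point in every smooth action on a disk if and only if there are subgroups $P\trianglelefteq H\trianglelefteq G$ such that $P$ and $G/H$ have prime power order and $H/P$ is cyclic.
\end{theoremA}

Here and below, $1$ counts as a prime power. Multiplying Oliver's disks by $Q$ gives actions on $Q$ without fixed points. As far as we know, no other finite group was known to have one. Our main result shows that many do.

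\begin{theoremm}\label{thm:main}
Let $G$ be a finite group with the fixed point property. Then $G$ has an abelian normal subgroup of prime power index with at most one noncyclic Sylow subgroup.
\end{theoremm}

For example, $S_4$, $SL_2(\mathbb F_3)$ and the affine group of $\mathbb F_7$ act on $Q$ without fixed points, although all three satisfy the condition of Theorem~A.

The positive half of Theorem~A rests on Euler characteristics of fixed sets. In $Q$ these sets need not be ANR's, and Theorem~\ref{thm:main} shows that the argument cannot be repaired. A different argument saves part of the conclusion.

\begin{theoremm}\label{thm:fixed}
A finite group $G$ has a fixed point in every action on a compact absolute retract in each of the following cases.
\begin{enumerate}
\item $G$ has a cyclic normal subgroup of prime power index.
\item $G$ is nilpotent, at most two of its Sylow subgroups are noncyclic, and at most one is nonabelian.
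\end{enumerate}
\end{theoremm}

For instance, two commuting homeomorphisms of $Q$ of period $6$ have a common fixed point. The two theorems do not decide every finite group (see Section~\ref{sec:remarks}), but they combine to give the following.

\begin{corollaryy}
A finite group with cyclic Sylow subgroups has the fixed point property if and only if it satisfies condition {\rm(1)} of Theorem~\ref{thm:fixed}. A finite nilpotent group has it if and only if it satisfies condition {\rm(2)}.
\end{corollaryy}

An action is \textit{based-free} if it has one fixed point and is free elsewhere. Every nontrivial compact Lie group acts on $Q$ in this way. Antonyan \cite{An} asked in 1999 whether a compact group with such an action must be a Lie group, and van Mill and West \cite[Section~3]{vMW} record the question as open. The simplest device in the proof of Theorem~\ref{thm:main} answers it completely.

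\begin{theoremm}\label{thm:based}
Every nontrivial compact metrizable group has a based-free action on $Q$.
\end{theoremm}

Several ideas are borrowed. Telescopes of equivariant maps of degree zero go back to Conner and Floyd \cite{CF}. Flag manifolds were used to reduce to abelian subgroups in \cite{HKR} and \cite{CMNN}, and Euler characteristics in Morava $K$-theory come from \cite{HKR}. Lemma~\ref{lem:nine} keeps track of lengths in an argument of Thomason \cite{Th}. Theorem~\ref{thm:fixed} depends on a theorem of Bunke, Kasprowski and Winges \cite{BKW}, from which its first part follows quickly.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:induced} proves an induction theorem in stable homotopy theory. In Section~\ref{sec:hide} we turn it into finite complexes with a fixed point that can be removed by a small nonequivariant deformation. Section~\ref{sec:construction} assembles infinitely many of these complexes and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:fixed} and~\ref{thm:based} are proved in Sections~\ref{sec:fixed} and~\ref{sec:based}, and Section~\ref{sec:remarks} contains remarks and questions.

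\section{Preliminaries}\label{sec:prelim}

Maps are continuous. Homotopies, deformations, homotopy equivalences and the ANR property always refer to the underlying spaces. They are \emph{not} assumed to be equivariant.

\subsection{ANR and AR spaces}

Open subsets of locally finite CW complexes are ANR's, and a contractible ANR is an AR. Compact ANR's are closed under joins, mapping tori, double mapping cylinders, and unions along a common closed ANR. We refer to \cite{Hu,vM} for these results, for the controlled homotopy extension theorem, and for Facts~\ref{fact:hanner} and~\ref{fact:edwards}.

\begin{fact}[Kruse and Liebnitz \cite{KL}]\label{fact:KL}
Let $J$ be a closed subset of a metrizable space $U$. Suppose that $J$ and $U\setminus J$ are ANR's, and that $J$ is a strong deformation retract of a neighborhood of $J$. Then $U$ is an ANR.
\end{fact}

\begin{fact}[Hanner]\label{fact:hanner}
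A compact metric space is an ANR if, for every $\varepsilon>0$, its identity is $\varepsilon$-homotopic to a map that factors through an ANR.
\end{fact}

\begin{fact}[Edwards, West]\label{fact:edwards}
If $X$ is a compact AR with more than one point, then $X\times Q$ and $X^{\mathbb N}$ are homeomorphic to $Q$.
\end{fact}

\subsection{$G$-complexes}

Let $G$ be finite. A $G$-complex is a $G$-CW complex. A $G$-space $X$ is \textit{fixed-point-free} if $X^G=\emptyset$.

Let $E_k$ be the join of $k+1$ copies of $G$. It is a free $G$-complex, and it lies in the contractible subcomplex $C_k=E_k*\{1\}$ of $E_{k+1}$. Let $F_k$ be the unreduced suspension of $E_k$. It has the homotopy type of a finite wedge of $(k+1)$-spheres. One of its poles is the base point $*$, and the other is denoted by $o$. The action on $F_k$ is free away from the poles.

\begin{lemma}\label{lem:CF}
If $|G|$ is not a prime power, there are a finite connected fixed-point-free $G$-complex $Z$, a contractible subcomplex $\Delta\subset Z$, and an equivariant cellular map $\phi:Z\to Z$ with $\phi(Z)\subset\Delta$.
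\end{lemma}

\begin{proof}
Let $S$ be the unit sphere in the sum of two copies of the reduced real regular representation. It is fixed-point-free, and each proper subgroup $H$ is the stabilizer of infinitely many points $v$. We can alter the identity of $S$ by wrapping a small $H$-invariant disk about $v$ once around $S$, and doing the same at the translates of $v$. The disk has an $H$-equivariant reflection, so the degree can be changed by either of $\pm[G:H]$. These indices have no common prime factor, so there is an equivariant map $S\to S$ of degree zero.

A null-homotopy extends this map over $S*\{1\}$, and then equivariantly over $Z=S*G$. Let $\phi:Z\to S\subset Z$ be an equivariant cellular approximation, and let $\Delta=S*\{1\}$.
\end{proof}

\subsection{Algebraic $K$-theory}

\begin{fact}[{\cite[Lemma 2.4]{Th}}]\label{fact:heller}
If objects $Y$ and $Y'$ of an essentially small triangulated category have the same class in $K_0$, there are objects $U,V,W$ and exact triangles $U\to Y\oplus W\to V$ and $U\to Y'\oplus W\to V$.
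\end{fact}

Let $R$ be an associative ($\mathbb E_1$) ring spectrum. The nonconnective $K$-theory spectra $K(R[H])$ of the categories of perfect modules form a functor of the orbit $G/H$, by induction of modules. We write $\mathbf K_*^G$ for the associated homology theory of $G$-complexes. The next fact is needed only for Theorem~\ref{thm:fixed}.

\begin{fact}[{\cite[Section 5]{BKW}}]\label{fact:BKW}
Let a finite group $G$ act on a compact AR $X$. Let $\mathcal F$ be a family of subgroups, closed under conjugation and passage to subgroups, that contains all stabilizers. Then the assembly map $\mathbf K^G_*(E_{\mathcal F}G)\to K_*(R[G])$ is an isomorphism.
\end{fact}

Here $E_{\mathcal F}G$ is the universal $G$-complex with stabilizers in $\mathcal F$. The theorem in \cite{BKW} applies to finitely homotopy $\mathcal F$-amenable groups. This condition asks for a sequence of homotopy coherent actions on compact AR's, with asymptotically equivariant maps to $G$-simplicial complexes of bounded dimension and stabilizers in $\mathcal F$. We take the constant sequence given by an equivariant map from $X$ to the nerve of a suitable finite invariant cover.

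\section{Local systems induced from proper subgroups}\label{sec:induced}

Fix a nontrivial finite group $G$ and an integer $k\ge1$. Let $\cO$ be the disjoint union of the orbits $G/H$ over all proper subgroups $H$, regarded as a discrete poset. Let $\cP$ be the poset of simplices of $E_k$, on which $G$ acts freely.

For a finite $G$-poset $\Lambda$, let $\cD(\Lambda)$ be the stable $\infty$-category of functors from the finite category $(\Lambda\times\cP)/G$ to finite spectra that invert the morphisms coming from $\cP$. When $\Lambda$ is a point, we get the category $\cD$ of local systems of finite spectra on $E_k/G$. Its unit is the constant system $\Sph$. The homotopy colimit over $\Lambda$ is an exact functor
$$\colim:\cD(\Lambda)\to\cD.$$

An object of $\cD$ is \textit{induced} if it is the colimit of an object of $\cD(\cO)$. Induced objects are closed under sums, shifts, and smash products with arbitrary objects. Their classes therefore form an ideal of $K_0(\cD)$. Let $\cR_k(G)$ be the quotient ring.

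A finite pointed $G$-complex $X$ defines an object of $\cD$. The cell filtration shows that
\begin{equation}\label{eq:euler}
[X]=\widetilde\chi(X^G)\quad\text{in }\cR_k(G),
\end{equation}
where $\widetilde\chi$ is the reduced Euler characteristic.

\begin{proposition}\label{prop:vanish}
If $G$ has no normal subgroup as in Theorem~\ref{th:dummy}\iffalse\fi\unskip, then $\cR_k(G)=0$ for every $k\ge1$.
\end{proposition}
\makeatletter\def\@currentlabel{1}\label{th:dummy}\makeatother

\begin{proof}
It suffices to find, for each prime $q$, an integer prime to $q$ that vanishes in $\cR_k(G)$. Let $A$ be the smallest normal subgroup of $G$ whose index is a power of $q$. By hypothesis, one of the following two cases occurs.

\textit{Case 1: $A$ is not abelian.} The vector bundle over $E_k/G$ defined by $\mathbb C[G]$ becomes trivial on a finite cover. By the Chern character, its reduced $K$-theory class has finite order. Hence some multiple $V$ of $\mathbb C[G]$ defines a trivial bundle.

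Let $N$ be the subgroup of the unitary group $U(V)$ obtained by extending a maximal torus by a Sylow $q$-subgroup of the Weyl group. Put $X=U(V)/N$. Then $\chi(X)$ is the index of this Sylow subgroup, so it is prime to $q$. If $G$ were conjugate to a subgroup of $N$, then $A$ would lie in a torus. Thus $X^G=\emptyset$, and $[X_+]=0$ by \eqref{eq:euler}.

On the other hand, the bundle $E_k\times_GX\to E_k/G$ is associated with the trivial vector bundle above. So the local system $X_+$ is constant, and $[X_+]=\chi(X)$.

\textit{Case 2: $A$ is abelian, with noncyclic Sylow subgroups at two primes $p$ and $p'$.} The minimality of $A$ implies that $q$ does not divide $|A|$. Choose a quotient $P\cong(\mathbb Z/p)^2$ of $A$.

For a set $D$, let $D^\sharp$ be the reduced suspension of its unreduced suspension. Using the pinch map, add the projections to obtain an equivariant map
$$P^\sharp\longrightarrow\bigvee_H(P/H)^\sharp,$$
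where $H$ runs over the $p+1$ subgroups of order $p$. On reduced homology this is the map from the augmentation ideal of $\mathbb Z[P]$ to the sum of those of the rings $\mathbb Z[P/H]$. It is an isomorphism after $p$ is inverted. On fixed sets it is a map from a circle to a wedge of $p+1$ circles. Hence its mapping cone $X_p$ has finite $p$-groups as reduced homology, and $\widetilde\chi(X_p^A)=-p$.

Let $Y_p$ be the smash product of $[G:A]$ copies of $X_p$, with the action of $G$ inherited from $\mathrm{Map}_A(G,X_p)$. Then $Y_p^G=X_p^A$, so $[Y_p]=-p$. Define $Y_{p'}$ in the same way. The complex $Y_p\wedge Y_{p'}$ is acyclic, so $pp'=0$ in $\cR_k(G)$.
\end{proof}

If $\cR_k(G)=0$, then $|G|$ is not a prime power. Indeed, for a $p$-group the stalks of an induced object have Euler characteristic divisible by $p$.

We now show that the relation $\cR_k(G)=0$ can be expressed over a poset that does not depend on $k$. Put $\Lambda_1=\cO$, and let
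$$\Lambda_{r+1}=\Lambda_r\sqcup(\Lambda_r\times\cO)\sqcup\cO,$$
with the order generated by those of the three parts and by $(\lambda,v)<\lambda$ and $(\lambda,v)<v$. A colimit over $\Lambda_{r+1}$ is the pushout of the colimits over the three parts. Let $\Theta$ be the order complex of $\Lambda_9$. It is a finite fixed-point-free $G$-complex.

\begin{lemma}\label{lem:nine}
If $\cR_k(G)=0$, then $\Sph\simeq\colim N$ for some $N\in\cD(\Lambda_9)$.
\end{lemma}

\begin{proof}
Let $\ell(Y)\le\infty$ be the least length of a filtration of $Y\in\cD$ with induced quotients. It is invariant under shifts. In an exact triangle, its value at any term is at most the sum of its values at the other two.

The composite $\Sph\to\Sph[G/H]\to\Sph$ of the diagonal and the sum has degree $[G:H]$ on stalks. Since these indices are coprime, $\Sph$ is a retract of $\Sph[\cO]$. So every $Y$ is a retract of the induced object $Y[\cO]=Y\wedge\Sph[\cO]$. The cone of the complementary idempotent is $Y\oplus\Sigma Y$, whence $\ell(Y\oplus\Sigma Y)\le2$.

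By hypothesis $[\Sph]=[I]$ in $K_0(\cD)$ for some induced $I$. Take $U,V,W$ from Fact~\ref{fact:heller}, and put $W'=W\oplus\Sigma U\oplus\Sigma V$. Both $\Sph\oplus W'$ and $I\oplus W'$ are extensions of $V\oplus\Sigma V$ by $U\oplus\Sigma U$, so both have $\ell\le4$. It follows that $\ell(W')\le5$ and $\ell(\Sph)\le9$.

It remains to show that $\ell(Y)\le r$ implies that $Y$ is the colimit of an object of $\cD(\Lambda_r)$. This is clear for $r=1$. If $\ell(Y)\le r+1$, then by induction $Y$ is the cofiber of a map $f:\colim N\to\colim I$, with $N\in\cD(\Lambda_r)$ and $I\in\cD(\cO)$. Finite sums are products, so $f$ has components $N\to I(v)$ indexed by $v\in\cO$.

Place $N$ on $\Lambda_r\times\cO$, place $I$ on $\cO$, and place the cofiber $N'$ of the diagonal $N\to N[\cO]$ on $\Lambda_r$. The components of $f$ and of $N[\cO]\to N'$ make this an object of $\cD(\Lambda_{r+1})$. Its colimit is the pushout of
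$$\colim N'\longleftarrow(\colim N)[\cO]\longrightarrow\colim I,$$
which is the cofiber of $f$.
\end{proof}

\section{Hiding a fixed point}\label{sec:hide}

In this section and the next, we assume that $\cR_k(G)=0$ for every $k\ge1$. We first restate Lemma~\ref{lem:nine} in terms of finite complexes.

\begin{lemma}\label{lem:rigid}
For each $k\ge1$ there are finite $G$-complexes
$$\Theta\subset L_0\subset L_1\subset\dots\subset L_k,$$
free away from $\Theta$, and a subcomplex $M$, not necessarily invariant, with $\Theta\subset M\subset L_0$. They have the following properties.
\begin{enumerate}
\item For some $m\ge1$ there is an equivariant cellular map $\rho:L_k\to F_m$ that sends $\Theta$ to $*$ and induces a homotopy equivalence $M/\Theta\to F_m$.
\item There are an equivariant map $z:L_k\to\Theta$ and a homotopy $\eta_u:L_{k-1}\to L_k$ from the inclusion to a map into $M$. It is stationary on $M$, and it satisfies $z\eta_u=z$ and $\eta_u(L_j)\subset L_{j+1}$ for all $j<k$.
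\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_9$, and take $N$ from Lemma~\ref{lem:nine}. The category $(\Lambda\times\cP)/G$ has finite nerve. So for some $d$, the diagram $\Sigma^dN$ and the equivalence $\colim\Sigma^dN\simeq S^d$ come from diagrams of finite simply connected pointed complexes.

By Freudenthal's theorem, $d$-fold suspension is highly connected on the space of pointed self-equivalences of a finite wedge of spheres of high dimension. As $E_k/G$ has dimension $k$, the local system $F_m$ is therefore, for large $m$, the $d$-fold suspension of a local system of finite wedges of spheres. Smash $\Sigma^dN$ with the latter. We obtain a diagram of finite pointed complexes which inverts the morphisms of $\cP$ and whose colimit over $\Lambda$ is the local system $F_m$.

Choose a cellular model of this diagram, by attaching finitely many cells for each orbit of $\Lambda\times\cP$ in increasing order. The result is a finite pointed $G$-complex $K$, free away from the base point, with an equivariant cellular map $K\to F_m$. Every cell other than the base point has a label in $\Lambda\times\cP$, and the labeling is equivariant. The value of the diagram at $(\lambda,\tau)$ is the subcomplex formed by the base point and the cells with label at most $(\lambda,\tau)$.

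For a subcomplex $E\subset E_k$, let $K(\lambda,E)$ be the union of these values over the simplices $\tau$ of $E$. It is their pointed homotopy colimit. Put $K(E)=\bigcup_\lambda K(\lambda,E)$, and fix a vertex $v\in E_0$. Then $K(v)\to F_m$ is a homotopy equivalence. So is each inclusion $K(\lambda,v)\subset K(\lambda,C_j)$ with $j<k$, because $C_j$ is contractible.

We can therefore construct, cell by cell, a strong deformation retraction of $K(C_{k-1})$ onto $K(v)$ that preserves every $K(\lambda,C_j)$. A cell with label $(\lambda,\tau)$ is deformed into $K(\lambda,v)$ within $K(\lambda,C_j)$, where $j$ is least with $\tau\subset C_j$.

For $\theta\in\Theta$, let $\lambda(\theta)$ be the least element of the chain whose open simplex contains $\theta$. Define subcomplexes of $K\times\Theta$ by
\begin{align*}
L_j&=\{(y,\theta):y\in K(\lambda(\theta),E_j)\},\\
M&=\{(y,\theta):y\in K(\lambda(\theta),v)\},
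\end{align*}
and identify $\Theta$ with $\{*\}\times\Theta$. Let $z$ be the second projection, and let $\rho$ be the first projection followed by $K\to F_m$. Let $\eta$ be the above deformation, applied to the first coordinate. Then (2) holds because $E_j\subset C_j\subset E_{j+1}$.

Over an open cell with label $(\lambda,v)$, the projection $M\to K(v)$ is a product. Its fiber is the order complex of $\{\lambda':\lambda'\ge\lambda\}$, which is a cone. Hence $M/\Theta\to K(v)$ is a homotopy equivalence, and (1) follows.
\end{proof}

Embed $\Theta$ in the unit sphere of a Euclidean space, and let
$$C\Theta=\{sz:0\le s\le1,\ z\in\Theta\}.$$
For a map into $C\Theta$, we use $s$ and $z$ to denote its two coordinates.

\begin{proposition}\label{prop:pair}
For every $\varepsilon>0$ there are a finite $G$-CW pair $(B,A)$, a fixed vertex $o\in B\setminus A$, and an equivariant map $B\to C\Theta$ with the following properties.
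\begin{enumerate}
\item The action on $B\setminus(A\cup\{o\})$ is free, and a path joins $o$ to $A$.
\item There is a homotopy $h_u:(B,A)\to(B,A)$ with $h_0=\mathrm{id}$ and
$$h_1(B)\subset A\cup\{s\ge1/2\},$$
whose tracks have images of diameter less than $\varepsilon$ in $C\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\ge6$, and apply Lemma~\ref{lem:rigid} with $k=2n$. Put
\begin{align*}
B&=F_m\cup_\rho\bigcup_{i=1}^n\big(L_{2n-i}\times[0,i]\big),\\
A&=\big(\Theta\times[0,n]\big)\cup\bigcup_{i=1}^n\big(L_i\times[i,n]\big),
\end{align*}
where $(y,0)$ is identified with $\rho(y)$. Let $o$ be the second pole of $F_m$. Send $(y,r)$ to $(r/n)z(y)$, and send $F_m$ to the vertex of the cone. Property (1) is clear.

To prove (2), we use the subcomplexes
$$B'=F_m\cup_\rho(M\times[0,n]),\qquad A'=(\Theta\times[0,n])\cup(M\times[1,n]).$$
The homotopy has three steps. In each step, $r$ is the height of a point at the start of that step.

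\textit{Step 1.} In $A$, raise the height from $r$ to $\min\{2r,r+1,n\}$. Then apply $\eta$ to the first coordinate. Run it completely for $r\le n-2$, and for a time that decreases to zero as $r$ goes from $n-2$ to $n-1$. This takes place in $A$, because $\eta_u(L_i)\subset L_{i+1}$. At the end, $A$ has been moved into
\begin{equation}\label{eq:step1}
(\Theta\times[0,n])\cup(M\times[2,n])\cup\{r\ge n-1\}.
\end{equation}
The tracks have diameter at most $1/n$ in $C\Theta$. By controlled homotopy extension, this deformation extends to $B$ with tracks of diameter less than $2/n$ in $C\Theta$.

\textit{Step 2.} Keep $F_m$ stationary. Lower the height from $r$ to $\max\{r-1,0\}$, and then apply $\eta$ up to time $\min\{r,1\}$. This takes place in $B$, again because $\eta_u(L_j)\subset L_{j+1}$, and it ends in $B'$. Run this step completely for $r\le n-2$, and for a time that decreases to zero as $r$ goes from $n-2$ to $n-1$. By \eqref{eq:step1}, the image of $A$ stays in $A$. At the end, $B$ has been moved into $B'\cup\{r\ge n-3\}$.

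\textit{Step 3.} The part of $B'$ with $r\le1$ is the mapping cylinder of $\rho|_M$. The corresponding part of $A'$ is $M$ with a cone attached along $\Theta$. By Lemma~\ref{lem:rigid}(1), the second is a strong deformation retract of the first. Apply this deformation, leaving the points with $r\ge1$ stationary.

Now $B$ has been moved into $A\cup\{r\ge n-3\}$, and $A$ has stayed in $A$. Each of the last two steps has tracks of diameter at most $2/n$ in $C\Theta$. It suffices to take $n>6/\varepsilon$.
\end{proof}

\section{Actions without fixed points}\label{sec:construction}

Take $Z$, $\Delta$ and $\phi$ from Lemma~\ref{lem:CF}, and consider the fixed-point-free complex
$$J=\Theta*\Theta*Z.$$
An invariant arc from $J$ to $Z$ would consist of fixed points. The next proposition provides a substitute for such an arc.

\begin{proposition}\label{prop:arc}
There is a fixed-point-free action on a compact ANR $U$ that contains $J$ and $Z$ as disjoint invariant subspaces. Moreover $U=U'\cup Z$, where $U'$ is a compact ANR, $U'\cap Z=\Delta$, and $J$ is a strong deformation retract of $U'$.
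\end{proposition}

\begin{proof}
For $i\ge1$, let $(B_i,A_i)$ and $h^i$ be given by Proposition~\ref{prop:pair} with $\varepsilon=1/i$. Write $s_i$ and $z_i$ for the cone coordinates on $B_i$.

Let $T$ be the mapping telescope of $Z\xleftarrow{\phi}Z\xleftarrow{\phi}\cdots$, and let $\gamma:T\to Z$ be its equivariant retraction onto the first term. Let $t:T\to[0,\infty)$ be the telescope coordinate. We scale it so that a copy of $Z$ lies at every integer height, and at heights
$$i<c_{i,0}<c_{i,1}<\dots<c_{i,\dim B_i}<i+1$$
for every $i\ge1$. If there is a copy of $Z$ at height $c$, let $T^c$ be the union of its subcomplex $\Delta$ with $\{t>c\}$. This is a subcomplex, and $T^c\cap\{t\le b\}$ is contractible for all $b\ge c$.

To each open cell $e$ of $B_i$ we assign a subcomplex $T_e\subset T$, as follows.
\begin{itemize}
\item Put $T_o=T$.
\item If $e\subset A_i$, put $T_e=\{t\ge c_{i,\dim e}\}$.
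\item The remaining cells are permuted freely. Choose one cell $e$ in each orbit, and put $T_{ge}=gT^{c_{i,\dim e}}$.
\end{itemize}
Let $W$ be the set of all $(x,y_1,y_2,\dots)\in T\times\prod_iB_i$ such that, for every $i$, the point $x$ belongs to the subcomplex assigned to the open cell of $y_i$. Thus $y_i=o$ when $t\le i$, and $y_i$ is unrestricted when $t\ge i+1$.

If $e$ and $e'$ are cells of $B_i$ with $\dim e'<\dim e$, then $T_e\subset T_{e'}$. So $W$ is a locally finite $G$-complex, and $t$ is proper on it. Consider the subcomplexes
$$W_0=\{y_i\in A_i\text{ for some }i\}\ \subset\ W'=\{x\in T^0\}.$$
The first is invariant. The copy of $Z$ at height $0$ satisfies $W=W'\cup Z$ and $W'\cap Z=\Delta$.

Next we define an equivariant map $\kappa:W\to J$. Put $\tau_i=(i+10)^2$ for $i\ge0$. For $i\ge1$, let $\lambda_i$ be the piecewise linear tent function supported on $[\tau_{i-1},\tau_{i+1}]$ with $\lambda_i(\tau_i)=1$. Let $\bar s_i=\min\{4s_i,1\}$. In join coordinates, set
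\begin{equation}\label{eq:kappa}
\kappa=\sum_i\lambda_i(t)\,\bar s_i\,z_i+\Big(1-\sum_i\lambda_i(t)\,\bar s_i\Big)\gamma(x).
\end{equation}
Here $z_i$ is placed in the first or second copy of $\Theta$ according to the parity of $i$.

\smallskip
\textbf{Claim 1.} Let $0\le a<b$ be integers. The set $W\cap\{x\in T^a,\ t\le b\}$ can be deformed into $W_0$ within $W\cap\{x\in T^a,\ t\le b+2\}$. The deformation keeps points of $W_0$ in $W_0$, and it does not change $y_i$ for $i<a$.

\textit{Proof of Claim 1.} The set in question is contained in
$$W\cap\{x\in T^a,\ t\le b+2,\ y_i=o\text{ for }i\ge b\}=K\times\prod_{i<a}B_i,$$
where $K$ is a subcomplex of $T\times\Pi$ and $\Pi=\prod_{a\le i<b}B_i$. Let $K_0$ be the part of $K$ where some $y_i$ lies in $A_i$. Fix a vertex $x_*\in T$ of height $b+2$.

Let $e=\prod e_i$ be an open cell of $\Pi$ with no factor $e_i$ in $A_i$. The sets $T^a$ and $T_{e_i}$ are totally ordered by inclusion. So the fiber $F$ of $K$ over $e$ has the form $gT^c\cap\{t\le b+2\}$. It is contractible and contains $x_*$.

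Consequently $K$ is obtained from $K_0\cup(\{x_*\}\times\Pi)$ by successively attaching spaces $F\times D^d$ along $(F\times S^{d-1})\cup(\{x_*\}\times D^d)$, with $F$ contractible. It follows that $K$ strongly deformation retracts onto $K_0\cup(\{x_*\}\times\Pi)$. Apply this deformation first. Then move $y_b$ along a path from $o$ to $A_b$, up to time $\max\{0,t-b-1\}$. This stays in $W$, since $y_b$ is unrestricted for $t\ge b+1$. \hfill$\blacksquare$

We denote this deformation by $\psi^{a,b}$. A negative value of $a$ is to be read as $0$.

\smallskip
\textbf{Claim 2.} There is a homotopy $H_u:(W',W_0)\to(W',W_0)$ from the identity to a map into $W_0$ that changes $t$ by at most $6$. The images under $\kappa$ of its tracks have diameters that tend to zero, uniformly as $t\to\infty$.

\textit{Proof of Claim 2.} Throughout, $t$ is the initial height of the point being moved.

First apply $h^i$ to $y_i$, for all $i$ simultaneously. Run it for time $0$ if $t\le i+1$, for time $1$ if $t\ge i+2$, and for time $t-i-1$ in between. This preserves $W'$, $W_0$ and $x$. Only the indices with $\lambda_i(t)>0$ affect $\kappa$, and these tend to infinity with $t$. So the change in $\kappa$ tends to zero.

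Each point now either lies in $W_0$ or satisfies $s_i\ge1/2$ for all $i\le t-2$. At this stage, let $\nu$ be the number
$$\min_i\ \max\{4s_i-1,\ i-t+3\},$$
truncated to $[0,1]$. It depends continuously on the point. It equals $1$ if the point is now outside $W_0$. If $\nu>0$, then $\bar s_i=1$ for all $i\le t-3$.

Choose continuous functions $\alpha,\beta:\mathbb R\to[0,1]$ with $\max\{\alpha,\beta\}=1$, such that $\alpha$ vanishes on $\frac12+\mathbb Z$ and $\beta$ vanishes on $\mathbb Z$. We make two more moves, in which $j$ denotes an integer.
\begin{itemize}
\item If $|t-j|\le1/2$, apply $\psi^{j-1,j+1}$ up to time $\nu\alpha(t)$.
\item If $j\le t\le j+1$, the point now has height in $[j-1,j+4]$. Apply $\psi^{j-2,j+4}$ up to time $\nu\beta(t)$.
\end{itemize}
Both moves are continuous, since the time is zero wherever $j$ changes. They keep points of $W_0$ in $W_0$, and every point ends in $W_0$. The height stays within $6$ of $t$, and $y_i$ does not change for $i\le t-4$.

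If $\nu=0$, these two moves do nothing. Suppose that $\nu>0$ and $t$ is large. Every index $i$ for which $\lambda_i$ is nonzero somewhere on $[t-6,t+6]$ satisfies $i\le t-4$. So during both moves the last term of \eqref{eq:kappa} vanishes, and $\kappa=\sum_i\lambda_i(t')z_i$. Here the $z_i$ are constant and $t'$ is the current height. The slopes of $\lambda_i$ tend to zero, so the change in $\kappa$ does too. \hfill$\blacksquare$

\smallskip
Let $\Omega$ be obtained from $W$ by attaching $W_0\times(0,1]$ along $W_0\times\{1\}=W_0$. It is a locally compact ANR. Extend $\kappa$ by $\kappa(w,r)=\kappa(w)$, and let $\Omega^+$ be the one-point compactification of $\Omega$. Define
$$U=\operatorname{graph}(\kappa)\cup(\{\infty\}\times J)\subset\Omega^+\times J.$$
This is a compact metrizable $G$-space, which we identify with $\Omega\cup J$. It is fixed-point-free because $J$ is. Let $U'$ be the closed subspace obtained by using $W'$ in place of $W$.

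Deform $U'$ by $H_u$ on $W'$, by $(w,r)\mapsto(H_{ur}(w),r)$ on $W_0\times(0,1]$, and by the identity on $J$. To check continuity at $J$, consider a sequence in $\Omega\cap U'$ converging to a point of $J$. After passing to a subsequence, either its heights tend to infinity, or it has the form $(w_n,r_n)$ with $w_n$ convergent and $r_n\to0$. In both cases the deformed sequence has the same limit, uniformly in $u$. In the first case this follows from Claim~2, and in the second from $H_0=\mathrm{id}$.

At the end of this deformation, $U'$ lies in $J\cup(W_0\times(0,1])$. Shrink $r$ to zero, reading $(w,0)$ as $\kappa(w)\in J$. This is continuous, since it does not change $w$ or $\kappa$. Thus $J$ is a strong deformation retract of $U'$. As $U'$ is a neighborhood of $J$ in $U$, Fact~\ref{fact:KL} shows that $U'$ and $U$ are ANR's.
\end{proof}

\begin{theorem}\label{thm:criterion}
If $\cR_k(G)=0$ for every $k\ge1$, then $G$ acts on $Q$ without fixed points.
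\end{theorem}

\begin{proof}
Let $Y$ be a fixed-point-free compact ANR, possibly empty. Let $R(Y)$ be the mapping torus of the self-map $\phi*\mathrm{id}$ of $Z*Y$. It is a fixed-point-free compact ANR, and it contains $Y\times S^1$. The map $\phi*\mathrm{id}$ has its image in the contractible space $\Delta*Y$. Hence the invariant projection $R(Y)\to S^1$ is a homotopy equivalence.

Regard $J$ and $Z$ as subspaces of the fibers of $R(J)$ and $R(\emptyset)$ over the base point of $S^1$. With $U$ as in Proposition~\ref{prop:arc}, put
$$Y=R(J)\cup_JU\cup_ZR(\emptyset)=\big(R(J)\cup_JU'\big)\cup_\Delta R(\emptyset).$$
This is a fixed-point-free compact ANR. Send $U$ to the wedge point of $S^1\vee S^1$, and project the two mapping tori to the two circles. By the second description of $Y$, this invariant map is a homotopy equivalence. Let $\theta_1,\theta_2:Y\to S^1$ be its composites with the two projections.

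Let $X$ be the double mapping cylinder of the two equivariant maps
$$Y\longrightarrow Y\times S^1\subset R(Y),\qquad y\longmapsto(y,\theta_i(y)),\qquad i=1,2.$$
Then $X$ is a fixed-point-free compact ANR. It is homotopy equivalent to the double mapping cylinder of $S^1\leftarrow S^1\vee S^1\to S^1$, which is simply connected and acyclic. So $X$ is an AR. By Fact~\ref{fact:edwards}, the fixed-point-free $G$-space $X\times Q$ is a Hilbert cube.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:vanish} and Theorem~\ref{thm:criterion}.

\section{Fixed point theorems}\label{sec:fixed}

For the second part of Theorem~\ref{thm:fixed} we use the Morava $K$-theory $R$ of height $n\ge1$ at a prime $p$, with a fixed $\mathbb E_1$-structure. Its coefficient ring is $\mathbb F_p[v^{\pm1}]$, with $v$ of positive even degree. If $P$ is a finite abelian $p$-group, then $R^*(BP)$ and $R_*(BP)$ are free of rank $|P|^n$ and lie in even degrees. Moreover, the Euler classes of complex characters are nilpotent in $R^*(BP)$. See \cite[Section~5]{HKR}.

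\begin{lemma}\label{lem:morava}
Let $P$ be a finite abelian $p$-group, and let $\Gamma$ be a finite group of order prime to $p$.
\begin{enumerate}
\item With the trivial action, $R$ is a perfect $R[P\times\Gamma]$-module.
\item $K_i(R[\Gamma])=0$ for all $i<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $P$ as a product of cyclic groups, with faithful characters $\xi_1,\dots,\xi_r$. For large $m$ the Euler class of $m\xi_i$ vanishes. So the map $R\wedge S(m\xi_i)_+\to R$ has an $R[P]$-linear section, where $S(m\xi_i)$ is the unit sphere. Hence $R$ is a retract of $R\wedge\big(\prod_iS(m\xi_i)\big)_+$. This module is perfect because $P$ acts freely on the product. Since $|\Gamma|$ is prime to $p$, the trivial $R[P\times\Gamma]$-module is a retract of the one induced from $P$.

(2) Let $R_c$ be the connective cover of $R$. Inverting $v$ gives a localization sequence
$$K(\mathcal T)\to K(R_c[\Gamma])\to K(R[\Gamma]),$$
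where $\mathcal T$ consists of the perfect $R_c[\Gamma]$-modules with $v$-torsion homotopy. As $\mathbb F_p[\Gamma]$ is semisimple, these are exactly the modules whose total homotopy is finite. So $\mathcal T$ has a bounded $t$-structure with noetherian heart, and its negative $K$-groups vanish by \cite[Theorem~1.2]{AGH}. The negative $K$-groups of the connective ring $R_c[\Gamma]$ are those of $\pi_0R_c[\Gamma]=\mathbb F_p[\Gamma]$ by \cite[Theorem~9.53]{BGT}, so they vanish too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Suppose that $G$ acts without fixed points on a compact AR $X$.

(1) Let $C=\langle c\rangle$ be a normal subgroup whose index is a power of the prime $q$. Apply Fact~\ref{fact:BKW} with rational coefficients and the family of proper subgroups. The rings $\mathbb Q[H]$ have no negative $K$-groups. So the trivial character of $G$ is an integral combination of characters $\operatorname{Ind}_H^G\chi$, with $H$ proper and $\chi$ rational.

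If $C\not\subset H$, such a character vanishes at $c$. Otherwise its value at $c$ is $[G:H]\chi(c)$, because $\chi$ has the same integer value at all generators of $C$. Hence $q$ divides $1$, a contradiction.

(2) There are distinct primes $p$ and $q$ such that $G=A\times D$ and $A=P\times C$. Here $P$ is an abelian $p$-group, $D$ is a $q$-group, and $C=\langle c\rangle$ has order prime to $pq$. Choose $n\ge1$ so that the number $N$ of generating $(n+1)$-tuples of $P$ is positive, and let $R$ be as above. We show that $q^j$ divides $N$ for every $j$, which is absurd.

Let $G_j=A\times D^j$ act on $X^j$, with $A$ acting diagonally. Every stabilizer either does not contain $A$ or has index divisible by $q^j$. The subgroups with this property form a family $\mathcal F$. By Lemma~\ref{lem:morava}(1) and Fact~\ref{fact:BKW}, the class $[R]\in K_0(R[G_j])$ comes from $\mathbf K_0^{G_j}(W)$ for some finite $G_j$-complex $W$ with stabilizers in $\mathcal F$.

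The Burnside ring of $A$ contains a virtual $A$-set $\zeta$ with $|\zeta^A|=|A|$ and $|\zeta^H|=0$ for every proper subgroup $H$ of $A$. It satisfies $\zeta^2=|A|\zeta$. Regard it as a virtual $G_j$-set. By the projection formula, the smash product with $\zeta$ is a natural endomorphism of $\mathbf K_*^{G_j}$.

As $|A|$ is prime to $q$, a subgroup of $G_j$ that does not contain $A$ projects to a proper subgroup of $A$. The restriction of $\zeta$ to such a subgroup is zero. By induction on cells, $\zeta$ acts nilpotently on $\mathbf K_*^{G_j}(W,W^A)$. Therefore $|A|^d\zeta[R]$ comes from $\mathbf K_0^{G_j}(W^A)$ for some $d$.

Now take homotopy orbits by $P$. This maps $\mathbf K_0^{G_j}(W^A)$ to $\mathbf K_0^{G_j/P}(W^A)$. By Lemma~\ref{lem:morava}(2), the latter group is generated by the contributions of the vertices. Consequently
\begin{equation}\label{eq:class}
|A|^d\,(\zeta[R])_{hP}\in K_0(R[G_j/P])
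\end{equation}
is a sum of classes induced from subgroups that contain $C$ and have index divisible by $q^j$.

For a perfect module $M$ over the group ring of such a subgroup, or of $G_j/P$, put
$$\tau(M)=\sum_{0\le i<\deg v}(-1)^i\chi_i(c),$$
where $\chi_i$ is the Brauer character of $\pi_iM$. This is an algebraic integer. It is additive in exact triangles because $\deg v$ is even. Since $c$ is central, induction multiplies $\tau$ by the index. Thus $q^j$ divides the value of $\tau$ on \eqref{eq:class}.

It remains to compute this value. For a finite $A$-set $Y$ we have
$$\tau\big((R\wedge Y_+)_{hP}\big)=\frac1{|P|}\sum_{g_0,\dots,g_n\in P}\big|Y^{\langle c,g_0,\dots,g_n\rangle}\big|.$$
Indeed, if $Y=A/(P'\times C')$, then $Y_{hP}=BP'\times C/C'$. Both sides equal $|P'|^n$ if $C'=C$, and both vanish otherwise. Applied to $\zeta$, the formula gives $|C|N$. So $q^j$ divides $|A|^d|C|N$, and hence it divides $N$.
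\end{proof}

\section{Based-free actions of compact groups}\label{sec:based}

In Proposition~\ref{prop:pair}, a small change of height made room to contract a whole join. The same device proves Theorem~\ref{thm:based}.

\begin{proof}[Proof of Theorem~\ref{thm:based}]
By the Peter--Weyl theorem, $G$ embeds in a countable product $\prod_{i\ge1}G_i$ of compact Lie groups. Let $E^i_m$ be the join of $m+1$ copies of $G_i$. The cones $E_m^i*\{1\}\subset E^i_{m+1}$ form an increasing sequence of compact AR's. Extending from each cone to the next, we obtain compatible contractions $\eta^i$ to the point $1\in E_0^i$, with $\eta^i_u(E^i_m)\subset E^i_{m+1}$ for all $m$.

Consider the space
$$M=\{(t,e_1,e_2,\dots):t\ge0,\ e_i\in E^i_{\lfloor it\rfloor}\text{ for all }i\}.$$
Its part with $t\le b$ is closed in $[0,b]\times\prod_iE^i_{\lfloor ib\rfloor}$. So $M$ is locally compact, separable and metrizable, and $G$ acts freely on it. The action on the one-point compactification $X=M\cup\{\infty\}$ is based-free. Letting $t$ increase to infinity contracts $X$ equivariantly to $\infty$.

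Let $M_k$ be the subspace where $e_i=1$ for all $i>k$, and put $X_k=M_k\cup\{\infty\}$. The space $M_k$ is the telescope of an increasing sequence of compact ANR's, so it is an ANR. The contraction of $X$ preserves $X_k$ and fixes $\infty$. Hence $X_k$ is an ANR by Fact~\ref{fact:KL}.

Deform $X$ by first increasing $t$ by $1/k$, and then applying $\eta^i$ to $e_i$ for all $i>k$. This takes place in $X$, because
$$\lfloor i(t+1/k)\rfloor\ge\lfloor it\rfloor+1\qquad\text{for }i>k,$$
and it ends in $X_k$. The deformation does not change $e_1,\dots,e_k$, and it changes $t$ by at most $1/k$. So the diameters of its tracks tend uniformly to zero as $k\to\infty$.

By Fact~\ref{fact:hanner}, $X$ is an ANR, and hence an AR. By Fact~\ref{fact:edwards}, $X^{\mathbb N}$ is a Hilbert cube, and the diagonal action on it is based-free.
\end{proof}

\section{Final remarks and questions}\label{sec:remarks}

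\begin{remark}\rm
Let $G$ be a compact metrizable group and let $\iota\in G$ have order two. Then $G$ has a based-free action on $\mathcal K_0^n$, $n\ge2$, in which $\iota$ acts as the polar mapping.

Indeed, the cube constructed in Section~\ref{sec:based} contracts equivariantly to its fixed point. By the theorems of Antonyan and of West and Wong, as combined in \cite[Section~4]{HJ}, the involution $\iota$ of this cube is conjugate to $x\mapsto-x$. It is therefore conjugate to the polar mapping by \cite[Theorem~1]{HJ}.
\end{remark}

\begin{remark}\rm
The converse of Theorem~\ref{thm:main} is false. Let $G=(\mathbb Z/7)^2\times S_3$, and let $X_7$ be the complex from Case~2 of Proposition~\ref{prop:vanish}, with $S_3$ acting trivially.

The $7$-adic integers contain a primitive cube root of unity. So after $7$-completion, $\Sph[S_3/(\mathbb Z/2)]$ is the sum of $\Sph$ and a system induced from $\mathbb Z/3$. Smashing with $X_7$ shows that $7=0$ in $\cR_k(G)$. Case~1, with $q=7$, gives an integer prime to $7$ that also vanishes. By Theorem~\ref{thm:criterion}, $G$ acts on $Q$ without fixed points.
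\end{remark}

The finite groups not decided by Theorems~\ref{thm:main} and~\ref{thm:fixed} all have the form $(P\times C)\rtimes D$. Here $P$ is a noncyclic abelian $p$-group, $C$ is cyclic, $D$ is a $q$-group acting nontrivially, and the three orders are pairwise coprime. The smallest is the alternating group $A_4$.

\textbf{Question 1.} Does every action of $A_4$ on $Q$ have a fixed point?

\textbf{Question 2.} If a finite group $G$ acts on $Q$ without fixed points, must $\cR_k(G)$ vanish for every $k$?

\end{document}
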